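\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\US}{\mathbb{S}}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}

\title[A short proof of semiclassical resolvent bounds]{A short proof of semiclassical resolvent bounds for long range Lipschitz potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the resolvent estimates of Galkowski and Shapiro for $-h^2\Delta+V-E$, where $V$ is long range and may be singular at the origin. The global bound $e^{C/h}$ and the exterior bound $C/h$ follow from one weighted inequality, whose weight solves a linear ordinary differential equation. The radius $CE^{-1/2}$ for compactly supported potentials comes from the point where the coefficient of that equation reaches zero.
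\end{abstract}

\maketitle

\section{Introduction and statement of results}

Consider the semiclassical Schr\"odinger operator
\[
P=-h^2\Delta+V(x)\quad\text{on } L^2(\R^n),\qquad n\neq2,\quad h>0.
\]
Write $x=r\theta$ with $r=|x|$, and put $\ang x=\ang r=(1+r^2)^{1/2}$. Fix $c_0,c_1>0$ and $0\le\delta\le1$. Fix also a bounded function $p>0$ which decreases to zero, and a function $0<m\le1$ which tends to zero at infinity and has $(1+r)^{-1}m\in L^1(0,\infty)$. The potential is real-valued and locally absolutely continuous on each ray $\{r\theta:r>0\}$, and
\begin{gather}
V\in L^n(\R^n)+L^\infty(\R^n),\qquad \partial_rV\in L^1_{\rm loc}(\R^n\setminus\{0\}),\label{H1}\\
V\le c_1r^{-\delta},\qquad r\partial_rV\le c_1r^{-\delta},\qquad 0<r<1,\label{H2}\\
V\le p(r),\qquad r\partial_rV\le c_0m(r),\qquad r\ge1.\label{H3}
\end{gather}

For $n\ge3$, the Sobolev inequality and the Kato--Rellich theorem make $P$ self-adjoint on $\mathcal D(P)=H^2(\R^n)$. For $n=1$, the inequality $\|v\|^2_{L^\infty}\le\|v\|_{L^2}\|v'\|_{L^2}$ shows that the quadratic form of $P$ is closed and semibounded on $H^1$. So $P$ is self-adjoint on $\mathcal D(P)=\{v\in H^1:Pv\in L^2\}$. Such $v$ have $v''\in L^1+L^2$, and hence $v,v'\in L^\infty$.

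Since \eqref{H2} and \eqref{H3} are only upper bounds, we also fix $K\ge0$ with
\begin{equation}\label{K}
\limsup_{r\to\infty}V(r\theta)\ge-K\qquad\text{for almost every }\theta.
\end{equation}
This is no restriction on $V$, as the norm of the $L^\infty$ summand in \eqref{H1} is an admissible $K$. If $V$ tends to zero at infinity, we take $K=0$.

\begin{theorem}[Galkowski--Shapiro \cite{GS}]\label{main}
Let $E>0$ and $s>1/2$, and assume \eqref{H1}--\eqref{H3}. There are positive constants $M$ and $C_3$ depending only on $(E,p,c_0,c_1,m)$, and $C_2>0$ and $h_0\in(0,1]$ depending in addition on $s$ and $K$, such that
\begin{gather}
\|\ang x^{-s}(P-E\pm i\varepsilon)^{-1}\ang x^{-s}\|_{L^2\to L^2}\le e^{C_3/h},\label{global}\\
\|\ang x^{-s}\mathbf 1_{|x|\ge M}(P-E\pm i\varepsilon)^{-1}\mathbf 1_{|x|\ge M}\ang x^{-s}\|_{L^2\to L^2}\le C_2/h\label{exterior}
\end{gather}
whenever $\varepsilon>0$ and $0<h\le h_0$. When $\supp V\subseteq B(0,R_0)$, the bound \eqref{exterior} holds with $M=C_1E^{-1/2}$, where $C_1$ depends only on $(p,c_0,c_1,R_0)$.
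\end{theorem}

In \cite{GS} the range of exponents is $\delta<\sqrt8-2$. The parameter $K$ is not displayed in the statement there, but it enters the proof of \cite[Lemma 3.2]{GS} through a bound for $|V|$ away from the origin. It matters only for potentials that do not decay. The Appendix, which is not needed for the proof, shows that for such potentials $C_2$ must depend on $K$.

Bounds of the form \eqref{global} originate with Burq \cite{Bu98,Bu02}, and bounds of the form \eqref{exterior} with Cardoso and Vodev \cite{CV}. In general neither the exponential growth \cite{DDZ} nor the radius $E^{-1/2}$ \cite{DJ} can be improved. Datchev \cite{Da} found an elementary proof for bounded potentials that are Lipschitz in $r$, and Shapiro \cite{Sh} treated Lipschitz potentials in the plane. The singularity at the origin and the explicit radius were added in \cite{GS}. Obovu \cite{Ob} extended that result to $n\ge2$ and $\delta<4(\sqrt2-1)$, using a separate Mellin transform estimate near the origin. For later work with related Carleman estimates, see \cite{JMSY,Vo}.

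We prove a single inequality. Let $y=y(r)$ be the solution of
\begin{equation}\label{ode}
h^2y''=\psi y,\qquad \psi(r)=\max\Big(\frac{B}{r(1+r)}-\frac E2,\,0\Big),
\end{equation}
that equals $1$ for large $r$. For a suitable constant $B$ we show that
\begin{equation}\label{one}
\|\ang x^{-s}y^{-1}(P-E\pm i\varepsilon)^{-1}y^{-1}\ang x^{-s}\|_{L^2\to L^2}\le C_2/h,\qquad \varepsilon>0,\quad 0<h\le1.
\end{equation}
The Theorem follows because $1\le y\le e^{C/h}$ everywhere, and $y=1$ for $r\ge(2B/E)^{1/2}$.

Several ingredients come from earlier work. The framework is the spherical energy method of \cite{CV,Da}. For the phase $\varphi=-h\log y$, equation \eqref{ode} reads $(\varphi')^2-h\varphi''=\psi$. The idea of solving this Riccati equation exactly is due to Datchev and de Hoop \cite{DdH}, and that of lowering $\psi$ to zero at the expense of a fraction of $E$ is due to Datchev \cite{Da}. Our energy weight $w$ is quadratic near the origin, as in \cite{Sh,KV,Ob}, and is modeled on that of \cite{GS} near infinity. The multiplier $w^2$ in Section \ref{s:res} is taken from \cite{Sh}.

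The simplification has two sources. The first is the choice of $\psi$ in \eqref{ode}. It replaces the four-piece phases of \cite{GS,Ob} and leaves no error term in $\varphi''$ to estimate. Its pole both dominates the singularity of $V$ and makes up for the vanishing of $w'$ at $r=0$, so the origin needs no separate argument. The second is that we leave the right side of the Carleman estimate as an inner product. That form of the estimate holds on all of $\mathcal D(P)$, so no approximation in weighted Sobolev spaces is needed, and it gives \eqref{one} without cutoffs or absorption of small terms. A remark at the end extends the proof to $n=2$ and to all $\delta<2$.

\section{Notation and the energy identity}

A prime stands for $\partial_r$. We write $\|\cdot\|$ for the norm of $L^2(\R^n)$, a subscript $S$ for the norm and inner product of $L^2(\US^{n-1})$, and $\int_{r,\theta}$ for the integral over $(0,\infty)\times\US^{n-1}$ against $dr\,d\theta$. Recall that
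\[
r^{\frac{n-1}2}(-\Delta)r^{-\frac{n-1}2}=-\partial_r^2+\Lambda,\qquad
\Lambda=r^{-2}\Big(-\Delta_{\US^{n-1}}+\frac{(n-1)(n-3)}4\Big)\ge0.
\]
When $n=1$, the sphere is $\{\pm1\}$ with counting measure, and $\Lambda=0$.

Suppose that $\psi$ and $w$ are real and locally Lipschitz on $(0,\infty)$, and that $y>0$ solves $h^2y''=\psi y$. For $v\in\mathcal D(P)$, set
\begin{equation}\label{ug}
u=y^{-1}r^{\frac{n-1}2}v,\qquad g=y^{-1}r^{\frac{n-1}2}(P-E)v,\qquad U=E+\psi-V.
\end{equation}
Expanding $(yu)''$ gives
\[
g=-h^2u''-2h^2(y'/y)u'-(U-h^2\Lambda)u.
\]
If $v\in C_0^\infty(\R^n)$, or if $n=1$, the energy
\[
F(r)=\|hu'\|_S^2+\ang{(U-h^2\Lambda)u,u}_S
\]
is locally absolutely continuous on $(0,\infty)$, by \eqref{H1} and Fubini's theorem. Since $\Lambda'=-2\Lambda/r$,
\begin{equation}\label{identity}
\begin{split}
(wF)'+2\real\ang{g,wu'}_S={}&\ang{(wU)'u,u}_S+(w'-4wy'/y)\|hu'\|_S^2\\
&+(2w/r-w')\ang{h^2\Lambda u,u}_S.
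\end{split}
\end{equation}
We will make all three terms on the right nonnegative.

\section{Construction of the weight functions}

Put $\alpha=\beta=c_1/r$ for $r<1$, and $\alpha=p$, $\beta=c_0m$ for $r\ge1$. To prove the last assertion of the Theorem, redefine $\alpha$ and $\beta$ to be zero for $r>R_0$. In either case,
\[
V\le\alpha,\qquad rV'\le\beta,\qquad \int_1^\infty\beta(t)\,\frac{dt}t<\infty.
\]
The functions $r\alpha$ and $r\beta$ are bounded on bounded intervals, and $\alpha,\beta\to0$ at infinity. Hence there is a least $B\ge1$ such that
\begin{equation}\label{B}
\max(\alpha,\beta)\le\frac{B}{4r(1+r)^2}+\frac E8,\qquad r>0.
\end{equation}
Define $\psi$ by \eqref{ode}, and define $M>0$ by $M(1+M)=2B/E$. Then
\begin{equation}\label{beyond}
\psi=0\quad\text{and}\quad\max(\alpha,\beta)\le E/4\qquad\text{for } r\ge M.
\end{equation}
In the compactly supported case, discarding $E/8$ in \eqref{B} shows that $B\le B_0$ for some $B_0=B_0(p,c_0,c_1,R_0)$. Therefore
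\begin{equation}\label{radius}
M\le(2B_0)^{1/2}E^{-1/2}\qquad\text{for every } E>0.
\end{equation}

From now on $0<h\le1$, and $C,c>0$ denote constants depending only on $(E,s,p,c_0,c_1,m,K)$. They need not depend on $R_0$, because $B\ge1$ and truncation only decreases $\alpha$, $\beta$ and $B$. Integrating $V'\le\beta/r$ inward from infinity and using \eqref{K}, we get $V\ge-K-\int_r^\infty\beta(t)\,dt/t$. Thus, almost everywhere,
\begin{equation}\label{absV}
|V|\le C(1+r^{-1}).
\end{equation}

Let $y\in C^2(0,\infty)$ solve the linear equation \eqref{ode} with $y(M)=1$ and $y'(M)=0$, and let
\[
w(r)=\begin{cases}r^2,& r\le M,\\[1mm]
\displaystyle M^2\exp\int_M^r\Big(\frac{4\beta(t)}{Et}+\ang t^{-2s}\Big)dt,& r\ge M.\end{cases}
\]

\begin{lemma}\label{l:y}
We have $y=1$ on $[M,\infty)$, and for all $r>0$,
\[
0\le-hy'/y\le(B/r)^{1/2},\qquad 1\le y\le e^{2\sqrt{BM}/h}.
\]
\end{lemma}

\begin{proof}
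The first claim follows from \eqref{beyond}. Since $(y^2)''=2(y')^2+2h^{-2}\psi y^2\ge0$, the function $y^2$ is convex. Being eventually $1$, it is nonincreasing, and so $y\ge1$ and $y'\le0$. Next, $(hy')^2-\psi y^2$ vanishes for $r\ge M$ and has derivative $-\psi'y^2\ge0$, so it is nonpositive. This gives $-hy'/y\le\psi^{1/2}\le(B/r)^{1/2}$. Integrating from $r$ to $M$ gives the upper bound on $y$.
\end{proof}

\begin{lemma}\label{l:w}
We have $w,w'\le C$, and almost everywhere
\[
c\ang r^{-2s}w^2\le w'\le2w/r,\qquad (wU)'\ge c\ang r^{-2s}.
\]
\end{lemma}

\begin{proof}
The integral defining $w$ converges at infinity, so $w\le C$. For $r<M$ we have $w'=2r$. For $r>M$, \eqref{beyond} gives $\ang r^{-2s}\le w'/w\le2/r$. The claims about $w'$ follow.

For $r<M$ we have $wU=\frac12Er^2+\frac{Br}{1+r}-r^2V$, so by \eqref{B},
\[
(wU)'\ge Er+\frac B{(1+r)^2}-r(2\alpha+\beta)\ge\frac B{4(1+r)^2}\ge c.
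\]
For $r>M$, by \eqref{beyond} and the definition of $w$,
\[
(wU)'=(E-V)w'-wV'\ge\frac{3E}4w'-\frac\beta rw\ge\frac{3E}4M^2\ang r^{-2s}.\qedhere
\]
\end{proof}

\section{The Carleman estimate}

\begin{lemma}\label{l:carleman}
Let $v\in\mathcal D(P)$, and define $u$ and $g$ by \eqref{ug}. Then $u,wu',g\in L^2(dr\,d\theta)$, and
\begin{equation}\label{carleman}
\int_{r,\theta}\ang r^{-2s}\big(|u|^2+|hwu'|^2\big)\le C\real\int_{r,\theta}g\,\overline{wu'}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $h$. We have
\begin{equation}\label{uprime}
u'=y^{-1}r^{\frac{n-1}2}(v'+qv),\qquad q=\frac{n-1}{2r}-\frac{y'}y,
\end{equation}
and $y^{-1}$, $w$ and $wq$ are bounded, by Lemmas \ref{l:y} and \ref{l:w}. Thus $u$, $wu'$ and $g$ lie in $L^2(dr\,d\theta)$. For $n\ge3$ they depend continuously on $v\in H^2$, so in that case we may assume $v\in C_0^\infty(\R^n)$.

Now \eqref{identity} applies, and the same two lemmas give
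\begin{equation}\label{pointwise}
c\ang r^{-2s}\big(\|u\|_S^2+\|hwu'\|_S^2\big)\le(wF)'+2\real\ang{g,wu'}_S.
\end{equation}
It remains to integrate in $r$ and to check that $wF$ leaves no boundary terms.

By \eqref{absV}, $F\in L^1(1,\infty)$, so $wF\to0$ along some sequence $r\to\infty$. As $r\to0$, the functions $v$ and $v'$ are bounded and $rq=\frac{n-1}2+O(r^{1/2})$, so $ru'\to0$ uniformly in $\theta$. Also $u$ is bounded, and $r^2U=O(r)$ by \eqref{absV}. Finally, $r^2\ang{\Lambda u,u}_S$ is zero if $n=1$ and $O(r^{n-1})$ otherwise. Hence $wF=r^2F\to0$.
\end{proof}

\section{The resolvent estimates}\label{s:res}

\begin{proof}[Proof of Theorem \ref{main}]
We first prove \eqref{one}. For $\varepsilon>1$ its left side is at most $1$, so assume $\varepsilon\le1$. Given $f$ with $Y:=\|\ang x^syf\|<\infty$, let $v=(P-E\pm i\varepsilon)^{-1}f$. Denote the left side of \eqref{carleman}, which is finite, by $X^2$. Since $\|\ang x^{-s}y^{-1}v\|\le X$, it suffices to show that $X\le CY/h$.

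By Cauchy--Schwarz, $\int|fv|\,dx\le XY$. Pairing the equation $(P-E\pm i\varepsilon)v=f$ with $v$ and taking imaginary parts, we get
\begin{equation}\label{im}
\|v\|^2\le XY/\varepsilon.
\end{equation}
Pairing it with $w^2v\in H^1$ and taking real parts, we get
\begin{equation}\label{re}
\|h\nabla(wv)\|^2=\real\int w^2f\bar v\,dx+\int\big((hw')^2+w^2(E-V)\big)|v|^2\,dx\le CXY/\varepsilon.
\end{equation}
Here we used \eqref{im}, and the bound $w^2|V|\le C$ that follows from \eqref{absV}.

Now insert $g=y^{-1}r^{\frac{n-1}2}f\mp i\varepsilon u$ into the right side of \eqref{carleman}. Since $y\ge1$, the term containing $f$ contributes at most $CXY/h$. For the other term, use \eqref{uprime} and the fact that $q$ and $w'$ are real, followed by \eqref{im} and \eqref{re}:
\[
\varepsilon\Big|\imag\int_{r,\theta}u\,\overline{wu'}\Big|
=\varepsilon\Big|\imag\int y^{-2}v\,\overline{(wv)'}\,dx\Big|
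\le\varepsilon\|v\|\,\|\nabla(wv)\|\le CXY/h.
\]
Thus $X^2\le CXY/h$, which proves \eqref{one} with some $C_2\ge1$.

Since $y=1$ for $r\ge M$, \eqref{one} implies \eqref{exterior}. That estimate persists when $M$ is increased, so \eqref{radius} gives the last assertion of the Theorem, with $C_1=(2B_0)^{1/2}$. By \eqref{one} and Lemma \ref{l:y}, the left side of \eqref{global} is at most $C_2h^{-1}e^{4\sqrt{BM}/h}$. For $h\le h_0:=1/(2C_2)$ we have $C_2/h\le1/(2h^2)\le e^{1/h}$. Hence \eqref{global} holds with $C_3=4\sqrt{BM}+1$.
\end{proof}

\begin{remark}
The proof extends to all $n\ge2$ and $\delta<2$, with $L^n$ in \eqref{H1} replaced by any $L^\nu$ such that $\nu\ge2$ and $\nu>n/2$. The domain is still $H^2$, and the constants now depend on $\delta$ as well. This covers the setting of \cite{Ob}. Only two changes are needed.

First, we may assume $1\le\delta<2$. Put $\gamma=2-\delta$, take $\alpha=\beta=c_1r^{-\delta}$ for $r<1$, and replace $\psi$ and \eqref{B} by
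\[
\psi=\max\Big(\frac B{r^\delta(1+r)^\gamma}-\frac E2,\,0\Big),\qquad
\max(\alpha,\beta)\le\frac{\gamma B}{4r^\delta(1+r)^{\gamma+1}}+\frac E8.
\]
Let $M\le(2B/E)^{1/2}$ be the first zero of $\psi$. Then \eqref{beyond} holds, and $(wU)'\ge\frac14\gamma Br^{\gamma-1}(1+r)^{-\gamma-1}\ge c$ for $r<M$. The bounds $-hy'/y\le B^{1/2}r^{-\delta/2}$ and $|V|\le C(1+r^{-\delta})$ still give $y\le e^{C/h}$, $ry'/y\to0$ and $r^2U\to0$ at the origin, and $w^2|V|\le C$.

Second, if $n=2$ we only have $\Lambda\ge-1/(4r^2)$. The last term of \eqref{identity} vanishes for $r<M$, and is at least $-Ch^2r^{-3}\|u\|_S^2$ for $r>M$. We may assume $s\le3/2$, and then \eqref{pointwise} still holds for small $h$.
\end{remark}

\appendix
\section{Dependence of the exterior constant on $K$}

The potentials below satisfy \eqref{H2} and \eqref{H3} for every choice of $p,c_0,c_1,\delta,m$. They show that $K$ cannot be dropped from the parameters of $C_2$, even if $h_0$ is allowed to depend on $V$.

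\begin{lemma}
Let $n=3$, $E=s=1$ and $M>0$. For each $k\ge4$ there is a potential obeying \eqref{H1}, with $1-k^2\le V\le0$ and $V'\le0$, such that the left side of \eqref{exterior} with $\varepsilon=h^2$ is at least $c_Mk/h$ along a sequence $h\to0$. Here $c_M>0$ depends only on $M$.
\end{lemma}

\begin{proof}
Put $R=M+1$, $V_0=(1-k^2)\mathbf 1_{r>R}$ and $L=-h^2\Delta+V_0-1-ih^2$, where $R/h\in2\pi\mathbb N$. Let $\lambda=(1+ih^2)^{1/2}$ and $\kappa=(k^2+ih^2)^{1/2}$ lie in the first quadrant. Given an even function $a\in C^\infty(\US^2)$ with $\|a\|_S=1$, set
\[
v_0=\frac1{4\pi h}\int_{\US^2}a(\omega)e^{i\lambda x\cdot\omega/h}\,d\omega,\qquad
v_1=\frac{a(\theta)}r\begin{cases}\sin(r/h)+(i\kappa)^{-1}\cos(r/h),&r\le R,\\ (i\kappa)^{-1}e^{i\kappa(r-R)/h},&r\ge R.\end{cases}
\]
Let $\chi(r)$ be smooth, equal to $0$ for $r\le M$ and to $1$ for $r\ge M+\frac12$. Since $v_1$ is $C^1$ across $r=R$ and decays exponentially, $v=(1-\chi)v_0+\chi v_1$ lies in $H^2$. Below, $C_M$ depends only on $M$, while the implied constants may also depend on $a$ and $k$.

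We have $Lv_0=0$ for $r<R$, and $Lv_1=-h^2(r^{-2}\Delta_{\US^2}+i\mathbf 1_{r<R})v_1$ for $r>0$. By stationary phase, $v_0=r^{-1}a(\theta)\sin(r/h)+O(h)$ on $M\le r\le R$, and the remainder is still $O(h)$ after applying $h\partial_r$. Therefore $Lv=\chi Lv_1-h^2[\Delta,\chi](v_1-v_0)$ is supported in $r\ge M$, and for small $h$,
\[
\|\ang xLv\|\le C_Mh/k+O(h^2),\qquad \|\ang x^{-1}\mathbf 1_{M+\frac12\le r\le R}\,v\|\ge1/C_M.
\]

Now take a sequence of such functions $a_j$ with disjoint supports, and admissible values $h_j\to0$. Let $\eta=h_j^4$ on $\supp a_j$ and $\eta=1$ on the rest of $\US^2$, and define
\[
V(r\theta)=(1-k^2)\min\big(1,\max(r-R,0)/\eta(\theta)\big).
\]
On each ray $V$ is Lipschitz and nonincreasing, with $\int|V'|\,dr=k^2-1$, so \eqref{H1} holds. For the function $v$ built from $a_j$ and $h_j$, the product $(V-V_0)v$ is $O(1)$ and is supported in $R\le r\le R+h_j^4$. Its norm is therefore $O(h_j^2)$. Choosing each $h_j$ small enough in terms of $a_j$, $k$ and $M$, we find that $f=(P-1-ih_j^2)v$ is supported in $r\ge M$ and satisfies $\|\ang xf\|\le2C_Mh_j/k$. This proves the claim for one sign, and taking adjoints gives the other.
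\end{proof}

\end{document}
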